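\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
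\newcommand{\ZZ}{\mathbb{Z}}

\title{On the Obstruction Classes of Fixed Points in Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group, and let $\tilde\Pi$ be a normal subgroup of a Fuchsian group $\Pi$ with finite quotient $\Gamma$ acting on $G$. The $\Gamma$-fixed strongly irreducible points of the $G$-character variety of $\tilde\Pi$ are partitioned by an obstruction class in $H^2(\Gamma,Z_G)$. We study which classes occur, a question raised by Shu. For unbranched coverings of Riemann surfaces we give the answer for every $G$: the classes that occur form an explicit subgroup. For branched coverings we determine exactly the signatures for which this answer holds for every $G$, and we show that it holds for all signatures if the simple factors of $G$ have Coxeter number greater than $42$. We also show that non-isomorphic semi-direct products $G\rtimes\Gamma$ can have isomorphic character varieties.
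\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
When a finite group $\Gamma$ acts on a Riemann surface $\tilde X$ and on a connected complex reductive group $G$, it also acts on the $G$-character variety of $\tilde X$. One expects a fixed point to be a local system on $\tilde X/\Gamma$ with structure group $G\rtimes\Gamma$. This is true only up to an obstruction, which lies in the second cohomology of $\Gamma$ with values in the centre $Z_G$. The purpose of this article is to find the obstructions that actually occur.

We use the setting of \cite{Shu}. Fix an exact sequence
$$1\longrightarrow\tilde\Pi\longrightarrow\Pi\longrightarrow\Gamma\longrightarrow1$$
with $\Pi$ finitely generated and $\Gamma$ finite, and a homomorphism $\psi:\Gamma\to\Aut G$. A representation in $G$ is \textit{strongly irreducible} if its image lies in no proper parabolic subgroup and has centraliser $Z_G$. Such representations of $\tilde\Pi$ form an open subvariety $\Ch^\circ(\tilde\Pi,G)$ of the character variety, and the obstruction is a map
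$$\cc:\Ch^\circ(\tilde\Pi,G)^\Gamma\longrightarrow H^2(\Gamma,Z_G),$$
which goes back to \cite{Wu} and \cite{Sch}. The main theorem of \cite{Shu} says that a fixed point $[\tilde\rho]$ comes from a representation of $\Pi$ in a semi-direct product $G\rtimes_{\psi'}\Gamma$, where $\psi'$ and $\psi$ agree in $\Out G$, exactly when $-\cc([\tilde\rho])=\delta(\psi')$. Here $\delta:H^1(\Gamma,\Inn G)\to H^2(\Gamma,Z_G)$ is the connecting map, and cohomology groups are written additively. That theorem does not say which fibres of $\cc$ are non-empty. Two questions are left open in \cite[Remark 2]{Shu}: whether $\cc$ is surjective, and whether different values of $\delta$ can give isomorphic $G\rtimes\Gamma$-character varieties.

We first answer the former question for the coverings considered in the introduction of \cite{Shu}. A subscript $\Gamma$ denotes coinvariants.

\begin{Thm}\label{A}
Let $\tilde X\to X$ be an unbranched Galois covering of Riemann surfaces with finite group $\Gamma$, and suppose that $\Pi=\pi_1(X)$ is finitely generated and non-abelian. Let $G$ and $\psi$ be arbitrary.
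\begin{itemize}
\item[(i)] If $X$ is not compact, then $\cc$ is surjective.
\item[(ii)] If $X$ is compact, then the image of $\cc$ is the kernel of the natural map
$$H^2(\Gamma,Z_G)\longrightarrow H^2(\Pi,G/[G,G])\cong(G/[G,G])_\Gamma.$$
\end{itemize}
In particular $\cc$ is surjective if $G$ is semi-simple.
\end{Thm}

Already for $\GL_n$ the kernel in (ii) can be a proper subgroup; see Example \ref{EgGL}.

Branched coverings are more delicate. Let $A$ be the centre of the simply connected cover of $[G,G]$, and let $\iota:A\to Z_G$ be the natural map. Denote by $\Inf$ the inflation from $\Gamma$ to $\Pi$, and put
$$\cK:=\{c\in H^2(\Gamma,Z_G)\mid \Inf c\in\iota_*H^2(\Pi,A)\}.$$
We will see that $\Ima\cc\subset\cK$ always. If $G$ is a torus, equality is part of the five-term exact sequence. We ask when it holds in general.

By a \textit{Fuchsian group} we mean a finitely generated non-elementary discrete subgroup $\Pi$ of $\PSL_2(\mathbb R)$. If $\Gamma$ acts faithfully on a Riemann surface $\tilde X$ with finitely generated non-abelian fundamental group, then the orbifold fundamental group of $\tilde X/\Gamma$ is of this kind. We write the signature of $\Pi$ as $(g;m_1,\ldots,m_k)$, where each end of the quotient contributes $m_j=\infty$ and $1/\infty=0$. For a prime $p$, put
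$$\kappa:=2g-2+\sum_j\Big(1-\frac1{m_j}\Big)>0,\qquad \kappa_p:=\kappa-\frac2p\sum_{p\mid m_j}\frac1{m_j}.$$
We call $\Pi$ \textit{exceptional} if $\kappa_2\le0$, or if its signature is $(0;3,3,m)$ for some $m\le\infty$, or $(0;3,3,3,3)$. A torsion-free group is never exceptional, and the only exceptional signatures with $g\ge1$ are $(1;2,\ldots,2)$. Our main result is the following.

\begin{Thm}\label{B}
For a Fuchsian group $\Pi$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Ima\cc=\cK$ for every $\tilde\Pi$, every connected reductive group $G$ and every $\psi$.
\item[(ii)] $\Ima\cc=\cK$ for every $\tilde\Pi$, when $G$ is $\SL_2$ or $\SL_3$ and $\psi$ is trivial.
\item[(iii)] $\Pi$ is not exceptional.
\end{itemize}
\end{Thm}

When $\Pi$ is exceptional, only simple factors of small rank can cause the equality to fail.

\begin{Thm}\label{C}
Let $\Pi$ be any Fuchsian group. Suppose that the Coxeter number $h$ of each simple factor of $G$ satisfies
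\begin{equation}\label{hyp}
h\kappa>2\sum_j\frac1{m_j}\qquad\text{or}\qquad h>42.
\end{equation}
Then $\Ima\cc=\cK$ for every $\tilde\Pi$ and every $\psi$.
\end{Thm}

\begin{Rem}
For $g\ge1$ the first inequality holds unless $h=2$ and the signature is $(1;2,\ldots,2)$. In that case its two sides are equal and the conclusion can fail, so the constant $2$ is optimal. We do not know the best constant that can replace $42$; by Example \ref{Sp22} it is at least $22$. When $\Pi$ is exceptional of genus $0$ and (\ref{hyp}) fails, we do not determine $\Ima\cc$.
\end{Rem}

The proofs are completed in \S\ref{ProofA}, \S\ref{Fail} and \S\ref{ProofC}. The second question of \cite{Shu} is more elementary, and its answer is yes: the $G\rtimes_{\psi'}\Gamma$-character variety depends only on $\Inf\delta(\psi')$ (Proposition \ref{twist}). For example, the orthogonal and the symplectic $\GL_{2n}\rtimes\ZZ/2\ZZ$-character varieties of an unbranched double covering are isomorphic.

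To produce a fixed point with a given obstruction, we modify the uniformising Higgs bundle by minuscule coweights at the branch points. These modifications reach every class in $H^2(\Pi,A)$. A minuscule coweight is at most $2/h$ times the half-sum of the positive coroots, so the modified bundle is stable if a simple inequality holds. Its Higgs field is generically regular nilpotent, and this makes the monodromy strongly irreducible on every subgroup of finite index. Among non-exceptional groups the method misses only two classes for each of two triangle groups, with structure group $\PGL_3$. We realise these by hypergeometric groups.

Finally, we indicate the closest earlier work. Barajas, Basu and Garc\'ia-Prada \cite[Theorem A]{BBG} describe every fibre of the analogous map for Higgs bundles by twisted equivariant objects; see also \cite{Ba}. That description does not decide which fibres are empty. Invariant stable vector bundles are studied in \cite{Do} and \cite{Sch}, and orbifold Higgs bundles of rank two in \cite{NS}. When the outer action is trivial, the compact case of Theorem \ref{A} can also be deduced from Ramanathan's work \cite{Ra}. For $\GL_n$ and $g=0$, irreducibility on $\Pi$, rather than on $\tilde\Pi$, is the Deligne--Simpson problem \cite{CBS}. The Higgs bundles that we use are equivariant versions of the fixed points of Borel type studied by Gonz\'alez \cite{Go1,Go2}, and the stability and simplicity arguments in Proposition \ref{construct} are of the same kind as his. The unmodified bundle is Hitchin's \cite{Hi92}, treated on orbifolds in \cite{ALS}. The definition of $\cK$ is modelled on Borovoi's abelianisation of $H^2$ \cite{Bor}.

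\numberwithin{Thm}{section}
\numberwithin{equation}{section}

\section{Preliminaries}
Throughout, $H=G/Z_G$ and $\hat H$ is its simply connected cover, so that $A=\ker(\hat H\to H)$. The group $\Pi$ acts on all these groups through $\psi$. In \S\ref{classc} and \S\ref{redH}, $\Pi$ is any finitely generated group.

\subsection{The Class $\cc$}\label{classc}
For a map $u:\Pi\to G$, put
$$du(a,b):=u(a)\,\psi_a(u(b))\,u(ab)^{-1}.$$
We call $u$ a \textit{cocycle} if $du=1$. Write $\bar a$ for the image of $a$ in $\Gamma$. Cocycles correspond to the admissible $G\rtimes\Gamma$-representations of \cite{Shu}, by $a\mapsto u(a)\bar a$.

Choose a section $\sigma\mapsto t_\sigma$ of $\Pi\to\Gamma$ with $t_1=1$. The class of a strongly irreducible $\tilde\rho:\tilde\Pi\to G$ is fixed by $\Gamma$ if and only if there are $y_\sigma\in G$, with $y_1=1$, such that
\begin{equation}\label{inv}
y_\sigma\tilde\rho(\eta)y_\sigma^{-1}=\psi_\sigma\big(\tilde\rho(t_\sigma^{-1}\eta t_\sigma)\big),\qquad\eta\in\tilde\Pi.
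\end{equation}
By definition \cite[\S2]{Shu}, $\cc([\tilde\rho])$ is then the class of the $Z_G$-valued $2$-cocycle
\begin{equation}\label{deff}
f_{\sigma,\tau}=y_{\sigma\tau}^{-1}\psi_\sigma(y_\tau)y_\sigma\,\tilde\rho(t_\sigma t_\tau t_{\sigma\tau}^{-1}).
\end{equation}

\begin{Lem}\label{extend}
Let $\tilde\rho$ be strongly irreducible, and let $f$ be a normalised $2$-cocycle of $\Gamma$ in $Z_G$. Then $[\tilde\rho]$ is a fixed point with $\cc([\tilde\rho])=[f]$ if and only if $\tilde\rho$ extends to a map $u:\Pi\to G$ with $du=\Inf f^{-1}$.
\end{Lem}
\begin{proof}
Given $u$, write $r(a)=u(a)\bar a\in G\rtimes\Gamma$, so that $du(a,b)=r(a)r(b)r(ab)^{-1}$.

Suppose that $\cc([\tilde\rho])=[f]$. After multiplying the $y_\sigma$ by central elements, we may assume that (\ref{deff}) is the given cocycle. Put $u(\eta t_\sigma)=\tilde\rho(\eta)y_\sigma^{-1}$. By (\ref{inv}),
\begin{equation}\label{bi}
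r(\eta a)=\tilde\rho(\eta)r(a),\qquad r(a\eta)=r(a)\tilde\rho(\eta)\qquad(a\in\Pi,\ \eta\in\tilde\Pi),
\end{equation}
and (\ref{deff}) reads $du(t_\sigma,t_\tau)=f_{\sigma,\tau}^{-1}$. This element is central, so (\ref{bi}) gives $du=\Inf f^{-1}$.

Conversely, if $du=\Inf f^{-1}$, then (\ref{bi}) holds because $f$ is normalised. The elements $y_\sigma=u(t_\sigma)^{-1}$ then satisfy (\ref{inv}) and (\ref{deff}).
\end{proof}

Let $\psi':\Gamma\to\Aut G$ be a homomorphism of the form $\psi'_\sigma=\ad x_\sigma\circ\psi_\sigma$ with $x_1=1$, and let $d'$ be the corresponding differential. Regard $x$ as a map on $\Pi$. Then $dx$ is central and represents $\Inf\delta(\psi')$, and for every $u$ we have
\begin{equation}\label{change}
d(ux)=d'u\cdot dx.
\end{equation}
The same formula holds if $x$ is multiplied by any map $\Pi\to Z_G$. By Lemma \ref{extend}, replacing $\psi$ by $\psi'$ replaces $\cc$ by $\cc+\delta(\psi')$, as in \cite[\S2]{Shu}.

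\begin{Prop}\label{twist}
\textup{(i)} If $\Inf\delta(\psi')=0$, then the $G\rtimes_{\psi}\Gamma$-character variety of $\Pi$ is isomorphic to the $G\rtimes_{\psi'}\Gamma$-character variety.

\textup{(ii)} If $\Inf c=\Inf c'$, then $\cc^{-1}(c)\cong\cc^{-1}(c')$.
\end{Prop}
\begin{proof}
(i). We can multiply $x$ by a map $\Pi\to Z_G$ so that $dx=1$. By (\ref{change}), $u\mapsto ux$ is an isomorphism from the variety of $\psi'$-cocycles to that of $\psi$-cocycles. It commutes with the actions of $G$, since $\psi'_a(g)^{-1}x(a)=x(a)\psi_a(g)^{-1}$.

(ii). Represent $c$ and $c'$ by normalised cocycles $f$ and $f'$, and choose $\chi:\Pi\to Z_G$ with $d\chi=\Inf(f/f')$. The restriction of $\chi$ to $\tilde\Pi$ is a homomorphism. By Lemma \ref{extend}, multiplication by it is an automorphism of $\Ch^\circ(\tilde\Pi,G)$ that carries $\cc^{-1}(c)$ onto $\cc^{-1}(c')$.
\end{proof}

\subsection{Reduction to Simple Adjoint Groups}\label{redH}
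A cocycle $v:\Pi\to H$ lifts to a map $\hat v:\Pi\to\hat H$, and we put $\partial v:=[d\hat v]\in H^2(\Pi,A)$. If $u:\Pi\to G$ is any lift of $v$, then $[du]=\iota_*\partial v$, as one sees by taking for $u$ the image of $\hat v$.

\begin{Defn}
A cocycle $v:\Pi\to H$ is \textit{robust} if its restriction to every subgroup of finite index in $\ker(\Pi\to\Aut H)$ is strongly irreducible in $H$. The pair $(\Pi,H)$ is \textit{full} if every element of $H^2(\Pi,A)$ has the form $\partial v$ with $v$ robust.
\end{Defn}

\begin{Prop}\label{reduce}
We always have $\Ima\cc\subset\cK$. If $(\Pi,H)$ is full, then $\Ima\cc=\cK$.
\end{Prop}
\begin{proof}
The map $u$ of Lemma \ref{extend} projects to a cocycle $v:\Pi\to H$, and
\begin{equation}\label{key}
-\Inf\cc([\tilde\rho])=\iota_*\partial v.
\end{equation}
This gives the inclusion. Now suppose that $(\Pi,H)$ is full, and let $[f]\in\cK$ with $f$ normalised. Choose a robust $v$ with $\iota_*\partial v=-\Inf[f]$. After correction by a map $\Pi\to Z_G$, a lift $u$ of $v$ satisfies $du=\Inf f^{-1}$. Its restriction to $\tilde\Pi$ is a homomorphism, which is strongly irreducible because its projection to $H$ is. Lemma \ref{extend} concludes.
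\end{proof}

We have $\Inf\delta(\psi')=\iota_*\partial v$, where $v$ is the image of $x$ in $H$. Hence $\Ima\delta\subset\cK$, and the equality $\Ima\cc=\cK$ is unaffected by replacing $\psi$ with $\psi'$. The automorphisms that preserve a given pinning of $G$ map isomorphically onto $\Out G$. \textit{In Sections \ref{Higgs}--\ref{Exc} we therefore assume that $\psi$ preserves a pinning.}

\begin{Lem}\label{shapiro}
Let $\Pi_i\subset\Pi$ be the stabiliser of the simple factor $H_i$ of $H$. If every $(\Pi_i,H_i)$ is full, then $(\Pi,H)$ is full.
\end{Lem}
\begin{proof}
Parabolic subgroups and centralisers in a product are products, so strong irreducibility can be tested on each factor. We may thus assume that $\Pi$ permutes the factors transitively. Then $H$, $\hat H$ and $A$ are induced from the corresponding groups $H_1$, $\hat H_1$ and $A_1$. By Shapiro's lemma (see \cite[\S1]{BS} for non-abelian $H^1$), restriction followed by projection gives bijections
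$$H^1(\Pi,H)\to H^1(\Pi_1,H_1),\qquad H^2(\Pi,A)\to H^2(\Pi_1,A_1),$$
which commute with $\partial$. Let $v$ correspond to a robust cocycle $v_1$, and let $\Pi_0$ be a normal subgroup of finite index in $\Pi$ that acts trivially on $H$. By the cocycle relation, each component of $v|_{\Pi_0}$ is obtained from $v_1|_{\Pi_0}$ by an automorphism of $\Pi_0$ and an isomorphism $H_1\cong H_i$. It is therefore strongly irreducible. Every subgroup of finite index contains such a $\Pi_0$, so $v$ is robust.
\end{proof}

\subsection{Fuchsian Groups}
From now on $\Pi$ is a Fuchsian group, acting on the upper half-plane $\HH$. For $x\in\HH$, let $\Pi_x$ be its stabiliser and $m_x=|\Pi_x|$. Let $\gamma_1,\ldots,\gamma_k$ be the standard generators attached to the $m_j$, which may be listed in any order. If $m_j$ is finite, $\gamma_j$ is a rotation through $2\pi/m_j$ about a point $x_j$, and all these rotations have the same sense. If $g=0$, the $\gamma_j$ generate $\Pi$ and $\gamma_1\cdots\gamma_k=1$.

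Let $M$ be a $\Pi$-module. As $\HH$ is contractible, $H^*(\Pi,M)$ is the equivariant cohomology $H^*_\Pi(\HH,M)$. The Thom isomorphism identifies $H^2_\Pi(\HH,\HH\setminus\Pi x;M)$ with $M^{\Pi_x}$. This gives a Gysin map, natural in $M$,
$$\cl_x:M^{\Pi_x}\longrightarrow H^2(\Pi,M).$$
If $M$ is finite, we say that a set $S\subset\HH$ is \textit{sufficient} for $M$ if it is finite and non-empty, its points lie in distinct orbits, and it meets the orbit of every $x$ such that $m_x$ is not prime to $|M|$.

\begin{Lem}\label{gysin}
\textup{(i)} The restriction map $H^2(\Pi,M)\to\bigoplus_{m_j<\infty}H^2(\langle\gamma_j\rangle,M)$ is surjective. It is bijective if $\Pi$ is not cocompact.

\textup{(ii)} If $M$ is finite and $S$ is sufficient, then $H^2(\Pi,M)=\sum_{x\in S}\Ima\cl_x$.
\end{Lem}
\begin{proof}
(i). Cover the quotient orbifold by small discs around the cone points and by the complement of the cone points. The intersection is a union of annuli, which have no $H^2$. The Mayer--Vietoris sequence gives surjectivity. If $\Pi$ is not cocompact, it is the free product of a free group and the finite groups $\langle\gamma_j\rangle$, whence the second assertion.

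(ii). The cokernel of $\bigoplus_{x\in S}\cl_x$ embeds in $H^2_\Pi(\HH\setminus\Pi S,M)=H^2(\Lambda,M)$, where $\Lambda$ is the fundamental group of the orbifold punctured at $S$. This is a free product of cyclic groups, and the finite ones have order prime to $|M|$. So $H^2(\Lambda,M)=0$.
\end{proof}

\begin{Lem}\label{subgroup}
If $\Pi'\subset\Pi$ has index $d$, then $\kappa(\Pi')=d\kappa(\Pi)$ and $\kappa_p(\Pi')\ge d\kappa_p(\Pi)$. The sum $\sum_j1/m_j$ for $\Pi'$ is at most $d$ times that for $\Pi$.
\end{Lem}
\begin{proof}
The first formula is that of Riemann and Hurwitz. The points above a cone point of order $m$ have orders $m/e_i$ with $\sum e_i=d$. Their reciprocals add up to $d/m$, and these orders can be divisible by $p$ only if $m$ is.
\end{proof}

\subsection{}\label{cocompact}
Suppose that $\Pi$ is not cocompact. Let $N$ be a large multiple of $|\Gamma|$, and let $\Pi_N$ be the cocompact group obtained by imposing $\gamma_j^N=1$ whenever $m_j=\infty$. The action on $H$ factors through $\Pi_N$. Robust cocycles pull back to robust cocycles, and $H^2(\Pi_N,A)\to H^2(\Pi,A)$ is surjective by Lemma \ref{gysin} (i). So $(\Pi,H)$ is full if $(\Pi_N,H)$ is. If $\Pi$ is non-exceptional, or satisfies (\ref{hyp}), then so does $\Pi_N$ for $N$ large. It will therefore be enough to prove fullness for cocompact groups.

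\section{Higgs Bundles of Borel Type}\label{Higgs}
In this section $\Pi$ is cocompact, and $H$ is simple and adjoint with Coxeter number $h$.

\subsection{Notations}
Let $T\subset B$ and the simple root vectors $e_\alpha$, $\alpha\in\Delta$, form the pinning preserved by $\Pi$. Denote by $\varpi_\alpha$ and $\varpi^\vee_\alpha$ the fundamental weights and coweights, and put $\rho^\vee=\sum_\alpha\varpi_\alpha^\vee$. The cocharacter lattice $P$ of $T$ has basis $(\varpi_\alpha^\vee)$. If $Q$ is the coroot lattice, then $A=\pi_1(H)=P/Q$. For $\mu\in P$, let $\bar\mu$ be the average of its finite $\Pi$-orbit. The compact real form $H_c$ defined by the pinning is stable under $\Pi$.

\subsection{}\label{NAH}
Let $Y$ be a compact Riemann surface with canonical bundle $K$. An $H$-Higgs bundle $(E,\phi)$ on $Y$ is \textit{stable} if $\deg E'(\mathfrak p)<0$ for every reduction $E'$ to a maximal proper parabolic subgroup, with Lie algebra $\mathfrak p$, such that $\phi$ is a section of $E'(\mathfrak p)\otimes K$. We use two standard results.
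\begin{itemize}
\item[(a)] A stable $H$-Higgs bundle has a unique reduction to $H_c$ such that the connection $\nabla$, obtained by adding $\phi+\phi^*$ to the Chern connection, is flat (\cite{Hi87}, \cite{Si88}; for principal bundles \cite{BGM}, \cite{GGM}). We call such a reduction \textit{harmonic}.
\item[(b)] If a Higgs bundle on a compact Riemann surface has a harmonic reduction, then the monodromy of $\nabla$ is completely reducible \cite{Co}, and every flat section of an associated vector bundle is annihilated by $\phi$ \cite[Lemma 1.2]{Si92}.
\end{itemize}

\begin{Prop}\label{construct}
There is a class $o\in H^2(\Pi,A)$ with the following property. Let $S\subset\HH$ be a finite set of points in distinct orbits. For $x\in S$, let $\mu_x\in P^{\Pi_x}$ be dominant, with image $[\mu_x]$ in $A$. Suppose that
\begin{equation}\label{stab}
\sum_{x\in S}\frac{\langle\varpi_\alpha,\bar\mu_x\rangle}{m_x}<\kappa\,\langle\varpi_\alpha,\rho^\vee\rangle\qquad\text{for all }\alpha\in\Delta.
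\end{equation}
Then there is a robust cocycle $v$ with $\partial v=o+\sum_{x\in S}\cl_x[\mu_x]$.
\end{Prop}
\begin{proof}
\textit{The bundle.} Consider the $\Pi$-invariant $P$-valued divisor on $\HH$
$$D=\sum_{x\in S}\ \sum_{a\in\Pi/\Pi_x}a(\mu_x)\,[ax]=\sum_{\alpha\in\Delta}D_\alpha\varpi_\alpha^\vee.$$
Each $D_\alpha$ is effective, and $aD_\alpha=D_{a\alpha}$. Put $L_\alpha=K^{-1}(D_\alpha)$, and let $s_\alpha$ be the canonical section of $L_\alpha\otimes K$. Let $E_T$ be the $T$-bundle whose line bundle associated to $\alpha$ is $L_\alpha$, and let $E$ be the induced $H$-bundle. Put $\phi=\sum_\alpha s_\alpha\otimes e_\alpha$.

An element $a\in\Pi$ induces isomorphisms $L_\alpha\to L_{a\alpha}$ that cover its action on $\HH$ and send $s_\alpha$ to $s_{a\alpha}$. So $\Pi$ acts on $E_T$ and on $E$, with $a(eg)=a(e)\psi_a(g)$. This action preserves $\phi$, since $\psi_a(e_\alpha)=e_{a\alpha}$. Choose a torsion-free normal subgroup $\Pi_0$ of finite index that acts trivially on $H$. Then $(E,\phi)$ descends to $Y=\Pi_0\backslash\HH$, where
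\begin{equation}\label{deg}
\deg E_T=[\Pi:\Pi_0]\Big(\sum_{x\in S}\frac{\bar\mu_x}{m_x}-\kappa\rho^\vee\Big)\in P.
\end{equation}

\textit{Stability.} Outside the support of $D$, the field $\phi$ is regular nilpotent. A regular nilpotent element lies in a unique Borel subalgebra, and hence in a unique parabolic subalgebra of each type. Therefore a parabolic reduction compatible with $\phi$ agrees generically, and so everywhere, with the one induced by $E_T$ and a parabolic subgroup containing $B$. For the maximal parabolic subalgebra $\mathfrak p$ attached to $\alpha$, the character $\det\mathfrak p$ is a positive multiple of $\varpi_\alpha$. By (\ref{deg}), stability on $Y$ is exactly the condition (\ref{stab}).

\textit{The cocycle.} The harmonic reduction is unique, so it is invariant under $\Pi$, and so is $\nabla$. Choose a horizontal section $\xi$ of $E$ over $\HH$, and define $v$ by $a(\xi(y))=\xi(ay)v(a)$. Then $v(ab)=v(a)\psi_a(v(b))$, and $v|_{\Pi_0}$ is the monodromy of $\nabla$.

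Let $\Pi_1\subset\Pi_0$ have finite index. The harmonic reduction pulls back to one on $\Pi_1\backslash\HH$. By \S\ref{NAH} (b), the group $v(\Pi_1)$ is completely reducible, so its centraliser $C$ is reductive. An element of $C$ defines a flat section of $\operatorname{End}(\ad E)$, which commutes with $\ad\phi$. Evaluating at a point outside $D$, we see that $C$ centralises a regular nilpotent element. The centraliser of such an element in an adjoint group is unipotent, so $C=1$. A completely reducible subgroup of a proper parabolic subgroup lies in a Levi factor, and so is centralised by a non-trivial torus. Hence $v|_{\Pi_1}$ is strongly irreducible, and $v$ is robust.

\textit{Its class.} Let $F$ be a principal bundle on $\HH$ with connected structure group $J$ and with an action of $\Pi$ as above. The lifts of the elements of $\Pi$ to the universal cover of the total space form an extension of $\Pi$ by $\pi_1(J)$. Its class $c(F)\in H^2(\Pi,\pi_1(J))$ is compatible with extension of the structure group.

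In the trivialisation of $E$ given by $\xi$, the lifts of $a$ are the maps $(y,\hat g)\mapsto(ay,\hat v(a)\psi_a(\hat g))$, where $\hat v(a)$ runs over the lifts of $v(a)$. Thus $c(E)=\partial v$. For $J=T$, the class $c(F)$ is the equivariant first Chern class, with a suitable choice of sign, and it is additive. Now $E_T$ is the product of the bundle obtained for $D=0$ and of $\mathcal O(D)$. The latter has an invariant trivialisation outside $D$, with winding number $\mu_x$ around $x$, so its class is $\sum_x\cl_x(\mu_x)$. Projecting from $P$ to $A$ gives the formula, with $o$ the class obtained for $D=0$.
\end{proof}

\begin{Rem}\label{local}
The fibres of $K^{-1}$ and of $\mathcal O(x)$ at $x$ are both the tangent line. Hence, if $\Pi$ acts trivially on $H$ and $x_j\in S$, then $v(\gamma_j)$ is conjugate to $\exp(\pm2\pi i(\rho^\vee+\mu_{x_j})/m_j)$, with a sign independent of $j$.
\end{Rem}

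\subsection{Minuscule Coweights}
Each non-zero class in $P/Q$ contains a unique minuscule dominant coweight \cite[VI, \S2.3]{Bou}.

\begin{Lem}\label{minuscule}
If $\mu$ is minuscule and dominant, then $\langle\varpi_\alpha,\mu\rangle\le\frac2h\langle\varpi_\alpha,\rho^\vee\rangle$ for all $\alpha\in\Delta$.
\end{Lem}
\begin{proof}
There is an element $w$ of the Weyl group such that $y\mapsto\mu+wy$ preserves the fundamental alcove \cite[VI, \S2.3]{Bou}. This map permutes the simple affine roots. It therefore fixes $\rho^\vee/h$, the unique point at which they all take the same value. So $h\mu=\rho^\vee-w\rho^\vee$. The element $-w\rho^\vee$ lies in the Weyl orbit of the dominant coweight $\rho^\vee$, whence $\langle\varpi_\alpha,-w\rho^\vee\rangle\le\langle\varpi_\alpha,\rho^\vee\rangle$.
\end{proof}

\begin{Prop}\label{criterion}
Let $S$ be sufficient for $A$. Every class in $H^2(\Pi,A)$ has the form $o+\sum_{x\in S}\cl_x[\mu_x]$, where each $\mu_x\in P^{\Pi_x}$ is zero or minuscule dominant. If
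\begin{equation}\label{crit}
2\sum_{x\in S}\frac1{m_x}<h\kappa,
\end{equation}
then $(\Pi,H)$ is full.
\end{Prop}
\begin{proof}
The minuscule representative of an element of $A^{\Pi_x}$ is fixed by $\Pi_x$, by uniqueness. So the first assertion follows from Lemma \ref{gysin} (ii). Since $\Pi$ permutes the minuscule dominant coweights, the bound of Lemma \ref{minuscule} also holds for $\bar\mu_x$. Thus (\ref{crit}) implies (\ref{stab}).
\end{proof}

\section{Non-Exceptional Fuchsian Groups}

\subsection{}
We begin with the numerical consequences of being non-exceptional. Call the signatures $(0;3,5,6)$ and $(0;3,6,9)$ \textit{special}. For them $\kappa$ is $3/10$ and $7/18$ respectively.

\begin{Lem}\label{arith}
Let $\Pi$ be cocompact and non-exceptional.
\begin{itemize}
\item[(i)] There is a point $x\in\HH$ with $\kappa>1/m_x$.
\item[(ii)] We have $\kappa_p>0$ for every prime $p$, unless $p=3$ and the signature is special.
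\item[(iii)] Every subgroup of finite index in $\Pi$ is non-exceptional.
\end{itemize}
\end{Lem}
\begin{proof}
(i). If $k=0$, then $\kappa\ge2$. If some $m_j$ is even, use $\kappa_2>0$. Suppose that $k\ge1$ and all $m_j$ are odd. If $g\ge1$ or $k\ge4$, then $\kappa\ge2/3>1/3$. Otherwise $\Pi$ is a triangle group with at most one $m_j$ equal to $3$, and $\kappa\ge4/15>1/5$.

(ii). Write $\kappa_p=2g-2+\sum_jw_p(m_j)$, where $w_p(m)$ is $1-(p+2)/(pm)$ if $p\mid m$ and $1-1/m$ otherwise. The case $p=2$ is part of the hypothesis. For $p\ge3$ all $w_p(m)$ are positive, so we may assume that $g=0$. Note that $w_2(2)=0$, $w_2(3)=2/3$ and $w_2<1$. Since $\kappa_2>0$, at least three of the $m_j$ are $\ge3$, and if there are exactly three, they are not all equal to $3$.

For $p\ge5$ we have $w_p(3)=2/3$ and $w_p(m)>2/3$ for $m\ge4$, so $\kappa_p>0$. For $p=3$ the values are as follows.
$$\begin{array}{c|ccccccc}
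m&2&3&4&5&6&9&\text{other}\\ \hline
w_3(m)&1/2&4/9&3/4&4/5&13/18&22/27&\ge6/7
\end{array}$$
If $k\ge5$, then $\sum w_3(m_j)\ge20/9>2$. If $k=4$, then some $m_j$ is $\ge4$, and the sum is at least $4/3+13/18>2$. If $k=3$ and no $m_j$ equals $3$, the sum is at least $13/6$. There remain the signatures $(0;3,a,b)$ with $4\le a\le b$. By the table, $w_3(a)+w_3(b)\le14/9$ only when $(a,b)$ is one of
$$(4,4),\quad(4,5),\quad(4,6),\quad(6,6),\quad(5,6),\quad(6,9).$$
The first four have $\kappa_2\le0$, and the last two are special.

(iii). A proper subgroup $\Pi'$ of finite index has $\kappa_2(\Pi')>0$ by Lemma \ref{subgroup}. Suppose that its signature is $(0;3,3,m)$ or $(0;3,3,3,3)$. Then $\kappa_3(\Pi')<0$, so $\kappa_3(\Pi)<0$ and $\Pi$ is special. But $\kappa(\Pi')$ is smaller than $1/3$ or equal to $2/3$, and so cannot be $3d/10$ or $7d/18$ with $d\ge2$.
\end{proof}

\subsection{The Special Signatures}\label{rank3}
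Let $\omega=e^{2\pi i/3}$. Let $m$ be divisible by $3$, and let $\gamma\in\PGL_3$ satisfy $\gamma^m=1$. It is represented by a diagonalisable matrix with eigenvalues $t\,e^{2\pi i\,n_l/m}$, $l=1,2,3$, for some integers $n_l$. Put
$$\epsilon(\gamma):=n_1+n_2+n_3\in\ZZ/3\ZZ.$$
Any lift of $\gamma$ to $\SL_3$ has $m$-th power $\omega^{-\epsilon(\gamma)}$. Thus, for a homomorphism $v:\Pi\to\PGL_3$ and $m=m_j$, the number $\epsilon(v(\gamma_j))$ records the restriction of $\partial v$ to $H^2(\langle\gamma_j\rangle,A)\cong\ZZ/3\ZZ$.

\begin{Lem}\label{special}
If $\Pi$ has special signature, then $(\Pi,\PGL_3)$ is full for every action preserving the pinning.
\end{Lem}
\begin{proof}
Let $S$ consist of the $x_j$ with $3\mid m_j$. The sum $\sum_S1/m_x$ is $1/2$ for $(0;3,5,6)$ and $11/18$ for $(0;3,6,9)$. We have $\langle\varpi_\alpha,\rho^\vee\rangle=1$ for both simple roots. Take the $\mu_x$ as in Proposition \ref{criterion}.

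If the action is non-trivial, then $\bar\mu_x$ is $0$ or $\rho^\vee/2$. So (\ref{stab}) follows from $1/4<3/10$ and $11/36<7/18$.

Suppose that the action is trivial. By Lemma \ref{gysin}, the group $H^2(\Pi,A)$ has at most $3^{|S|}$ elements and maps onto $(\ZZ/3\ZZ)^S$. A class is therefore determined by its invariants $\epsilon$ at the points of $S$, and these are arbitrary. The number $\langle\varpi_\alpha,\mu_x\rangle$ is $2/3$ if $\mu_x=\varpi_\alpha^\vee$, and at most $1/3$ otherwise. Unless all the $\mu_x$ equal $\varpi_\alpha^\vee$, the left hand side of (\ref{stab}) is at most
$$\frac13-\frac1{18}<\frac3{10},\qquad\text{respectively}\qquad\frac{11}{27}-\frac1{27}<\frac7{18}.$$
By Remark \ref{local}, this realises all classes except the two whose invariants are all $1$ or all $-1$. These two are exchanged by passing to the dual representation, so it suffices to realise the first.

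List the orders as $(3,m,6)$, with $m=5$ or $9$. Let $U$ and $V$ be the companion matrices with eigenvalues $e^{2\pi i\theta}$, where $\theta$ runs over
$$\Big(0,\frac16,\frac12\Big)\text{ for }U,\qquad\Big(\frac5{15},\frac{11}{15},\frac{14}{15}\Big)\text{ for $V$ if }m=5,\qquad\Big(\frac{13}{27},\frac{19}{27},\frac{22}{27}\Big)\text{ for $V$ if }m=9.$$
The matrix $U^{-1}V-1$ has rank one, $\det U=\omega^2$ and $\det V=1$. So $U^{-1}V$ is diagonalisable with eigenvalues $1,1,\omega$. The matrices $U^6$ and $V^m$ are scalar. We obtain a homomorphism $v:\Pi\to\PGL_3$ by
$$\gamma_1\mapsto U^{-1}V,\qquad\gamma_2\mapsto V^{-1},\qquad\gamma_3\mapsto U.$$
For $\gamma_1$ we can take $(n_l)=(0,0,1)$. For $\gamma_3$, and for $\gamma_2$ when $m=9$, we can take $(n_l)=(0,1,3)$. So all the invariants are $1$.

It remains to see that $v$ is robust. The group $\langle U,V\rangle$ is irreducible because $U$ and $V$ have no common eigenvalue \cite[Proposition 3.3]{BH}. It is infinite because the two sets of eigenvalues do not interlace on the unit circle \cite[Theorem 4.8]{BH}. Its determinants are cube roots of unity, so $v(\Pi)$ is infinite too. Let $N\ne1$ be the identity component of the preimage in $\SL_3$ of the Zariski closure of $v(\Pi)$.

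If $N$ were reducible, then by Clifford's theorem it would have three distinct weight lines, permuted transitively by $\langle U,V\rangle$. A matrix that permutes three such lines cyclically has trace $0$. The matrix $U^{-1}V$ has order $3$ and non-zero trace, so it fixes each line. Then $U$ permutes them cyclically, which is impossible since its trace is $e^{2\pi i/6}$. Hence $N$ is irreducible.

A matrix that commutes with $N$ modulo scalars commutes with $N$, because the commutators are cube roots of unity and $N$ is connected. So it is scalar. The Zariski closure of the image of any subgroup of finite index contains the image of $N$, and therefore $v$ is robust.
\end{proof}

\subsection{}\label{ProofA}
We can now prove the implication (iii)$\Rightarrow$(i) of Theorem \ref{B}. By Proposition \ref{reduce}, it is a consequence of the following statement.

\begin{Thm}\label{full}
If $\Pi$ is not exceptional, then $(\Pi,H)$ is full for every adjoint group $H$ and every action preserving a pinning.
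\end{Thm}
\begin{proof}
By \S\ref{cocompact}, Lemma \ref{shapiro} and Lemma \ref{arith} (iii), we may assume that $\Pi$ is cocompact and $H$ is simple. Put $z=|A|$. In every type we have $z\le h$. Let $S$ consist of the $x_j$ such that $m_j$ is not prime to $z$.

If $S$ is empty, then any single point is sufficient. The point given by Lemma \ref{arith} (i) satisfies (\ref{crit}), as $h\ge2$.

If $S$ is not empty and $\kappa_p>0$ for every prime $p\mid z$, then
$$2\sum_{x\in S}\frac1{m_x}\le\sum_{p\mid z}\ 2\sum_{p\mid m_j}\frac1{m_j}<\kappa\sum_{p\mid z}p\le\kappa z\le\kappa h,$$
and (\ref{crit}) holds again.

By Lemma \ref{arith} (ii), the only remaining case is that $3\mid z$ and the signature is special. With all three cone points, (\ref{crit}) reads $h>14/3$ or $h>22/7$. The only type with $3\mid z$ and $h<5$ is $A_2$, which is covered by Lemma \ref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
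The group $\Pi$ is a torsion-free Fuchsian group, so $\Ima\cc=\cK$. If $X$ is not compact, then $\Pi$ is free and $H^2(\Pi,Z_G)=0$. If $X$ is compact, Poincar\'e duality identifies the functor $H^2(\Pi,-)$ with that of coinvariants, which is right exact. Applying it to the exact sequence $A\to Z_G\to G/[G,G]\to1$ identifies $\cK$ with the kernel in the statement.
\end{proof}

\section{Exceptional Fuchsian Groups}\label{Exc}

\subsection{}\label{Fail}
The following proposition gives the implication (ii)$\Rightarrow$(iii) of Theorem \ref{B}. As (i)$\Rightarrow$(ii) is trivial, it completes the proof of that theorem.

\begin{Prop}\label{fail}
Let $\Pi$ be exceptional. Take $G=\SL_2$ if $\kappa_2\le0$ and $G=\SL_3$ otherwise, with $\psi$ trivial. There is a subgroup $\Pi_1$ of finite index such that $\Ima\cc\ne\cK$ whenever $\tilde\Pi\subset\Pi_1$.
\end{Prop}
\begin{proof}
Here $A=Z_G$, so $\cK=H^2(\Gamma,Z_G)$.

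Suppose that $\kappa_2\le0$. Let $\Pi^\flat$ be the quotient of $\Pi$ by the relations $\gamma_j^{m_j/2}=1$, for all finite even $m_j$. It is the fundamental group of an orbifold of Euler characteristic $-\kappa_2\ge0$, so it has an abelian subgroup $\Lambda$ of finite index. Let $\Pi_1$ be the preimage of the group of squares in $\Lambda$. A homomorphism $\rho:\Pi\to\SL_2$ satisfies $\rho(\gamma_j)^{m_j/2}=\pm1$ for these $j$, so its projectivisation factors through $\Pi^\flat$. Two matrices that commute up to sign have commuting squares, and so $\rho(\Pi_1)$ is abelian. By Lemma \ref{extend} with $f=1$, we get $0\notin\Ima\cc$.

Now let the signature be $(0;3,3,m)$ or $(0;3,3,3,3)$. By Lemma \ref{gysin} (i), there is a class $b\in H^2(\Pi,A)$ whose invariants (\S\ref{rank3}) are $1,1$ at $\gamma_1,\gamma_2$ in the first case, and $1,1,-1,-1$ in the second case. We claim that every homomorphism $v:\Pi\to\PGL_3$ with $\partial v=b$ is reducible.

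A triple in $\ZZ/3\ZZ$ with non-zero sum has exactly two equal entries. So an element of order $3$ with invariant $\epsilon=\pm1$ is represented by a complex reflection with eigenvalues $1,1,\omega^\epsilon$. Let $R_j$ be the reflection representing $v(\gamma_j)$. In the first case $R_1$ and $R_2$ have a common fixed vector, and the claim follows.

In the second case $R_1R_2R_3R_4$ is a scalar $\lambda$, and taking determinants gives $\lambda^3=1$. Hence $\lambda$ is an eigenvalue of some $R_j$. The product $RR'R''$ of the other three reflections, in cyclic order, is $\lambda R_j^{-1}$, and so it fixes a vector $y\ne0$. These three reflections generate $v(\Pi)$. If the lines $\Ima(R-1)$, $\Ima(R'-1)$ and $\Ima(R''-1)$ are dependent, their span is a proper invariant subspace. If they are independent, the identity
$$0=(R''-1)y+(R'-1)R''y+(R-1)R'R''y$$
shows that $y$ is fixed by all three. This proves the claim.

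The class $b$ vanishes on a subgroup of finite index: take a torsion-free one, which is a free group or a surface group, and then a subgroup of index $3$ in it. The central extension defined by $b$ therefore has a normal subgroup of finite index that meets $A$ trivially. Let $\Pi_1$ be its image in $\Pi$. Then $b$ is inflated from $\Pi/\Pi_1$. If $\tilde\Pi\subset\Pi_1$, we can thus write $b=-\Inf c$ with $c\in H^2(\Gamma,Z_G)$. By (\ref{key}) and the claim, $c\notin\Ima\cc$.
\end{proof}

\begin{Rem}
For the signature $(1;2,\ldots,2)$ and $H=\PGL_2$, the inequality (\ref{stab}) holds for every choice of the $\mu_{x_j}\in\{0,\varpi^\vee\}$ except the one with no zero term. So at most one class of $H^2(\Pi,A)$ is missed. By the proof above, the classes of robust cocycles are exactly the non-zero ones.
\end{Rem}

\subsection{Proof of Theorem \ref{C}}\label{ProofC}
We show that $(\Pi,H)$ is full. By Lemma \ref{subgroup}, condition (\ref{hyp}) passes to subgroups of finite index. By \S\ref{cocompact} and Lemma \ref{shapiro}, we may assume that $\Pi$ is cocompact and $H$ is simple. By Theorem \ref{full} we may assume that $k\ge1$. The first inequality of (\ref{hyp}) is then (\ref{crit}) for $S=\{x_1,\ldots,x_k\}$. So suppose that $h\ge43$, and put $s=\sum_j1/m_j$.

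If $g\ge1$, then $\kappa\ge s$. If $g=0$ and $k\ge5$, then $\kappa\ge k/10\ge s/5$. If $g=0$ and $k=4$, then $\kappa\ge1/6>s/12$. A triangle group other than $(0;2,3,7)$ and $(0;2,3,8)$ has $\kappa\ge1/20>s/20$. In all these cases $43\kappa>2s$. For the two remaining groups put $z=|A|$, and recall that $z\le4$ except in type $A_{n-1}$, where $z=h=n$.

For $(0;2,3,8)$ we have $\kappa=1/24$. If $6\nmid z$, there is a sufficient set with $\sum_S1/m_x\le5/8$, and (\ref{crit}) holds for $h>30$. If $6\mid z$, then $h\ge48$, while (\ref{crit}) holds with all three cone points for $h>46$.

For $(0;2,3,7)$ we have $\kappa=1/42$. Put $e=\gcd(z,42)$. If $e\in\{1,2,3,7,21\}$, there is a sufficient set with $\sum_S1/m_x\le1/2$, and (\ref{crit}) holds because $h>42$. If $e=6$, $14$ or $42$, then $H=\PGL_n$ with $e\mid n$, and (\ref{crit}) reads $n>70$, $n>54$ or $n>82$ respectively. Since $n>42$, this leaves only $n=48,54,60,66$.

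For these four values we use (\ref{stab}) directly. The group $\Pi$ is perfect, so it acts trivially. Let $x$ and $x'$ be cone points of orders $2$ and $3$, and identify $A$ with $\ZZ/n\ZZ$ by $\varpi_l^\vee\mapsto l$, where $\varpi_0^\vee=0$. The group $H^2(\Pi,A)$ is generated by $b=\cl_x(1)$ and $b'=\cl_{x'}(1)$. We have $2b=3b'$, because both are the class of the pull-back of a point of $\Pi\backslash\HH\cong\mathbb P^1$. It follows that $(2n/3)b=nb'=0$, and hence $(n/3)b=0$. So every class is $o+lb+l'b'$ with $2n/3\le l<n$ and $0\le l'\le2$. For $1\le i<n$,
$$\frac{\langle\varpi_i,\varpi_l^\vee\rangle}{\langle\varpi_i,\rho^\vee\rangle}=\frac2nF_l(i),\qquad F_l(i):=\min\Big(\frac li,\frac{n-l}{n-i}\Big)\le1.$$
Thus (\ref{stab}) reads $\frac12F_l(i)+\frac13F_{l'}(i)<n/84$. If $i\le n/4$, then $F_l(i)\le4/9$. If $i\ge n/4$, then $F_{l'}(i)\le1/6$. In both cases the left hand side is at most $5/9$, and $5/9<4/7\le n/84$. \qed

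\begin{Eg}\label{Sp22}
Let $\Pi$ have signature $(0;2,3,7)$, and let $G=\Sp_{22}$ with $\psi$ trivial, so that $h=22$. If $0\in\Ima\cc$, there is an irreducible homomorphism $\rho:\Pi\to G$. Its adjoint representation has no invariants or coinvariants, so Scott's inequality \cite{Sc} gives
$$\sum_j\dim C_G(\rho(\gamma_j))\le\dim G=253.$$
The centralisers of elements of order dividing $2$, $3$ and $7$ have the form $\Sp_a\times\Sp_{22-a}$, $\Sp_{22-2a}\times\GL_a$ and $\Sp_{22-2a-2b-2c}\times\GL_a\times\GL_b\times\GL_c$. Their smallest dimensions are $133$, $85$ and $37$, which add up to $255$. So $\Ima\cc\ne\cK$ for every $\tilde\Pi$. Counts of this kind are familiar from the study of Hurwitz groups \cite{VZ}.
\end{Eg}

\section{The Case of $\GL_n$}
We spell out the results for $G=\GL_n$ with $n\ge2$. The map $Z_G\to G/[G,G]$ is the $n$-th power map of $\CC^*$, and an outer automorphism acts on both groups by inversion.

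\begin{Eg}[Unbranched coverings]\label{EgGL}
Let $X$ be compact of genus $g\ge2$. If $\Gamma$ has non-trivial image in $\Out G$, then $H^2(\Pi,Z_G)=(\CC^*)_\Gamma=0$. So $\cc$ is surjective, and all its fibres are isomorphic by Proposition \ref{twist}.

Suppose that the image is trivial. Then $H^2(\Gamma,Z_G)=\Hom(H_2(\Gamma,\ZZ),\CC^*)$. Let $[X]\in H_2(\Gamma,\ZZ)$ be the image of the fundamental class. Theorem \ref{A} gives
$$\Ima\cc=\{c\mid c([X])^n=1\},$$
so $\cc$ is surjective if and only if $n[X]=0$.

Take $\Gamma=(\ZZ/r\ZZ)^2$, for which $H_2(\Gamma,\ZZ)\cong\ZZ/r\ZZ$, and let $a_i,b_i$ be the standard generators of $\pi_1(X)$. If $a_1,b_1$ map to a basis of $\Gamma$ and the other generators map to $0$, then $[X]$ is a generator. In this case $\cc$ is surjective only if $r\mid n$. If instead $a_1,a_2$ map to a basis and the other generators to $0$, then $[X]=0$ and all $r$ classes occur. The image of $\delta$ is killed by $n$, so when $r\nmid n$ some of these fixed points come from no semi-direct product.
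\end{Eg}

\begin{Eg}[Double coverings]
Let $\Gamma=\ZZ/2\ZZ$ act by an outer automorphism, and let $n$ be even. The group $H^2(\Gamma,Z_G)$ has two elements. They are the images under $\delta$ of the orthogonal and the symplectic involution, which define non-isomorphic semi-direct products \cite[\S4]{Shu}. In particular $\cK=H^2(\Gamma,Z_G)$.

If the covering is unbranched, then $H^2(\Pi,Z_G)=0$. By Proposition \ref{twist}, the two $\GL_n\rtimes\Gamma$-character varieties are isomorphic, although the values of $\delta$ differ.

If $\tilde X$ is compact of genus at least $2$ and the covering has $2r>0$ branch points, then $\Pi$ has signature $(g;2,\ldots,2)$ and $\kappa=2g-2+r$. By Theorem \ref{C}, both the orthogonal and the symplectic part of $\Ch^\circ(\tilde\Pi,\GL_n)^\Gamma$ are non-empty as soon as $n(2g-2+r)>2r$.
\end{Eg}

\begin{thebibliography}{GGM}
\bibitem[ALS]{ALS} D. Alessandrini, G.-S. Lee and F. Schaffhauser, \textit{Hitchin components for orbifolds}, arXiv:1811.05366.
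\bibitem[Ba]{Ba} G. Barajas, \textit{Fixed points in Higgs bundle moduli spaces and the Prym--Narasimhan--Ramanan construction}, arXiv:2606.09710.
\bibitem[BBG]{BBG} G. Barajas, S. Basu and O. Garc\'ia-Prada, \textit{Finite group actions on Higgs bundle moduli spaces}, arXiv:2011.04017.
\bibitem[BH]{BH} F. Beukers and G. Heckman, \textit{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.
\bibitem[BS]{BS} A. Borel and J.-P. Serre, \textit{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964), 111--164.
\bibitem[Bor]{Bor} M. Borovoi, \textit{Abelianization of the second nonabelian Galois cohomology}, Duke Math. J. 72 (1993), 217--239.
\bibitem[Bou]{Bou} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.
\bibitem[BGM]{BGM} S. Bradlow, O. Garc\'ia-Prada and I. Mundet i Riera, \textit{Relative Hitchin--Kobayashi correspondences for principal pairs}, Q. J. Math. 54 (2003), 171--208.
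\bibitem[Co]{Co} K. Corlette, \textit{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.
\bibitem[CBS]{CBS} W. Crawley-Boevey and P. Shaw, \textit{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006), 180--208.
\bibitem[Do]{Do} I. Dolgachev, \textit{Invariant stable bundles over modular curves $X(p)$}, arXiv:alg-geom/9710012.
\bibitem[GGM]{GGM} O. Garc\'ia-Prada, P. Gothen and I. Mundet i Riera, \textit{The Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations}, arXiv:0909.4487.
\bibitem[Go1]{Go1} M. Gonz\'alez, \textit{Very stable regular $G$-Higgs bundles}, arXiv:2503.01289.
\bibitem[Go2]{Go2} M. Gonz\'alez, \textit{Very stable parabolic $G$-Higgs bundles and affine flag varieties}, arXiv:2606.16880.
\bibitem[Hi87]{Hi87} N. Hitchin, \textit{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.
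\bibitem[Hi92]{Hi92} N. Hitchin, \textit{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.
\bibitem[NS]{NS} B. Nasatyr and B. Steer, \textit{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, arXiv:alg-geom/9504015.
\bibitem[Ra]{Ra} A. Ramanathan, \textit{Stable principal bundles on a compact Riemann surface}, Math. Ann. 213 (1975), 129--152.
\bibitem[Sch]{Sch} F. Schaffhauser, \textit{Finite group actions on moduli spaces of vector bundles}, arXiv:1608.03977.
\bibitem[Sc]{Sc} L. Scott, \textit{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.
\bibitem[Shu]{Shu} C. Shu, \textit{On character varieties with non-connected structure groups}, arXiv:1912.04360.
\bibitem[Si88]{Si88} C. Simpson, \textit{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.
\bibitem[Si92]{Si92} C. Simpson, \textit{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.
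\bibitem[VZ]{VZ} R. Vincent and A. Zalesski, \textit{Non-Hurwitz classical groups}, LMS J. Comput. Math. 10 (2007), 21--82.
\bibitem[Wu]{Wu} S. Wu, \textit{Twisted character varieties, covering spaces and gerbes}, preprint.
\end{thebibliography}

\end{document}
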